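\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Lnew}{\Lambda_{\mathrm{new}}}
\newcommand{\eps}{\varepsilon}

\title{Superscars for arithmetic point scatterers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurlberg, Lester and Rosenzweig proved that, along a subsequence, the new eigenfunctions of a point scatterer on the square torus localize in momentum on any prescribed measure coming from the lattice points on a circle. We give a short proof, for both weak and strong coupling, which uses no lower bound sieve and no exponential sums over finite fields. We average over the position of the neighboring Laplace eigenvalue that unbalances the spectral equation, and the large sieve then suffices. The argument also improves the relative density of the subsequence from $(\log X)^{-1-o(1)}$ to $(\log X)^{-1/2-o(1)}$.
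\end{abstract}

\maketitle

\section{Introduction}

The quantum limits of a compact Riemannian manifold are the measures on its unit cotangent bundle that describe where eigenfunctions of large eigenvalue place their mass. A system is quantum ergodic if almost all of its eigenfunctions equidistribute. This leaves room for sparse subsequences that localize, and one would like to know how strong and how frequent such localization can be.

The point scatterer on $\mathbb T^2=\R^2/2\pi\Z^2$, a variant of \v Seba's billiard \cite{Seba}, is a model in which these questions become arithmetic. Its new eigenfunctions are quantum ergodic \cite{RU,KU}. Nevertheless, Kurlberg and Rosenzweig \cite{KR} found subsequences with atoms in momentum space, and Kurlberg, Lester and Rosenzweig \cite{KLR} showed that the whole mass can localize on the directions of the lattice points on any given circle. Our purpose is to give a simpler proof of this last result.

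\subsection{Description of the model}
We refer to \cite{RU,KLR} for the construction of the operator. Let $r(n)=\#\{(a,b)\in\Z^2:a^2+b^2=n\}$. The set $\Lnew$ of positive new eigenvalues consists of the positive zeros of
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\sum_{n} r(n)\Big(\frac1{n-\lambda}-\frac n{n^2+1}\Big)-C,
\end{equation}
where $C$ is a real constant fixed by the coupling. In the \emph{weak coupling} quantization the sum is over all $n\ge1$. In the \emph{strong coupling} quantization, which goes back to Shigehara \cite{Shig}, it is over $|n-\lambda|\le\lambda^{1/2}$, and $\Phi$ then has small upward jumps where $\lambda\pm\lambda^{1/2}$ is a sum of two squares. In both cases $\Phi$ increases between consecutive sums of two squares, so Landau's theorem gives
\begin{equation}\label{eq:Landau}
\#\{\lambda\le X:\lambda\in\Lnew\}\ll X/\sqrt{\log X}.
\end{equation}
With the scatterer at the origin, the eigenfunction $g_\lambda$ is the $L^2$-normalization of
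\[
\sum_{\xi\in\Z^2}\frac{e^{i\xi\cdot x}}{|\xi|^2-\lambda}.
\]

\subsection{Results}
For $n\ge 1$ with $r(n)>0$ and a function $f$ on the unit circle $S^1$, put
\[
\mu_n(f)=\frac1{r(n)}\sum_{a^2+b^2=n}f\Big(\frac{a+ib}{|a+ib|}\Big).
\]
The quantization $\Op(f)$ of the pure momentum observable $f$ is recalled in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $m_0\ge1$ be a sum of two squares. In either quantization there is a set $\mathcal E_{m_0}\subset\Lnew$ with
\[
\frac{\#\{\lambda\le X:\lambda\in\mathcal E_{m_0}\}}{\#\{\lambda\le X:\lambda\in\Lnew\}}\ge\frac1{(\log X)^{1/2+o(1)}}
\]
such that, for every $f\in C^\infty(S^1)$,
\[
\langle\Op(f)g_\lambda,g_\lambda\rangle\longrightarrow\mu_{m_0}(f)\qquad(\lambda\to\infty,\ \lambda\in\mathcal E_{m_0}).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{KLR}, where $m_0$ is odd and the exponent is $1+o(1)$. As in that paper, a diagonal argument then shows that every weak limit of the measures $\mu_n$ is a quantum limit in momentum. We do not treat Theorems 1.2 and 1.3 of \cite{KLR}, which concern convex combinations of such measures.

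\subsection{Discussion}
To our knowledge, the only earlier proof of the localization theorem is the one in \cite{KLR}. Its mechanism is also ours. One takes an integer $m$ with $\mu_m$ close to $\mu_{m_0}$, built from two primes with small Gaussian angles, and finds a neighbor of $m$ with many representations. The neighbor unbalances \eqref{eq:Phi} and pushes a new eigenvalue towards $m$; an earlier form of this idea appears in \cite{KR}. From \cite{KLR} we also take the use of Henriot's upper bound \cite{H} and of the Bombieri--Vinogradov theorem for convolutions.

In \cite{KLR} the neighbor is $m+4$. Making it a sum of two squares lies just beyond the reach of the Bombieri--Vinogradov theorem. The authors cross this barrier with the half-dimensional sieve, an argument of Huxley and Iwaniec \cite{HI}, and a Brun--Titchmarsh bound in sectors that rests on exponential sums over finite fields. They also use auxiliary moduli made of primes in very thin sectors, and a moment of $\zeta_{\mathbb Q(i)}$ to truncate the spectral equation. We need none of these. One mean square estimate, Lemma~\ref{lem:ms}, both crosses the barrier and truncates the equation.

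That lemma has classical antecedents. Hooley \cite{Hoo} separated the divisors near $\sqrt n$ from the others in the formula for $r(n)$, and showed that their contribution is small in mean square. Our main term is computed as in his work. Coppola and Salerno \cite{CS} combined the hyperbola method with the large sieve to study the divisor function in almost all short intervals. Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} treated correlations of primes with divisor functions on average over shifts up to a large power of $\log X$, discarding atypical integers by means of Henriot's bound, as we do.

\subsection{Outline of the proof}
Write $L=\log X$. The integers $m=m_0p_1p_2\asymp X$ that we use have density about $1/L$. We look for the neighbor anywhere in $(m,m+H]$, and $H$ must meet two requirements.

First, the sum of $r(m+k)$ over $m$ and $k\le H$ must have about its expected size (Section~\ref{sec:sieve}). The Bombieri--Vinogradov theorem handles all divisors of $m+k$ except those near $\sqrt X$. By the large sieve, the latter exhibit square root cancellation in the sum over $k$. Because the integers $m$ are sparse, Cauchy's inequality turns this into a relative error of about $L^{1/2}/H$. So we need $H$ larger than $L^{1/2}$.

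Second, the sum is carried by terms with $r(m+k)\approx L^{\log2}$. Such a term dominates the spectral equation near $m$ if $H$ is smaller than $L^{\log 2}$ (Sections~\ref{sec:trunc} and~\ref{sec:near}). Since $\log2>1/2$, both requirements can be met.

\subsection{Notation}
We fix $m_0$, $C$ and $0<\eps<1/50$. Implied constants may depend on them, and $X$ is large in terms of them. We put
\[
L=\log X,\qquad I=(X,5m_0X].
\]
We write $A\lesssim B$, or $B\gtrsim A$, for $A\ll B(\log L)^{O(1)}$. As usual $e(t)=e^{2\pi it}$, $\|t\|$ is the distance from $t$ to $\Z$, $\tau$ is the divisor function and $\phi$ is Euler's function. The nonprincipal character modulo $4$ is $\chi$, so that $r(n)=4\sum_{d\mid n}\chi(d)$ for $n\geq 1$.

\section{Sieve estimates}\label{sec:sieve}

Let $\cP$ be the set of primes $a^2+b^2$ with $a,b>0$ and $\arctan(b/a)<\eps$. Let $\cA\subset(X,4X]$ be the set of products $p_1p_2$ of primes in $\cP$ such that
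\begin{equation}\label{eq:box}
X/N<p_1\le2X/N,\qquad N<p_2\le2N
\end{equation}
for some power of two $N\in[X^{1/4},X^{1/3}]$. Put $\cM=\{m_0\ell:\ell\in\cA\}$. Then $r(m)=4r(m_0)$ for $m\in\cM$. This section is devoted to the following lower bound.

\begin{proposition}\label{prop:first}
If $L^{3/5}\le H\le L$, then
\[
\sum_{m\in\cM}\ \sum_{1\le k\le H}r(m+k)\gtrsim\frac{HX}L.
\]
\end{proposition}

\subsection{Standard estimates}
The first is a Bombieri--Vinogradov theorem for $\cA$. It is deduced from classical results in the appendix.

\begin{lemma}\label{lem:BV}
Let $D_0=\sqrt X\exp(-(\log L)^2)$. Then $\#\cA\asymp X/L$ and
\[
\sum_{\substack{d\le D_0\\ d\ \mathrm{odd}}}\max_{(a,d)=1}\Big|\#\{\ell\in\cA:\ell\equiv a\bmod d\}-\frac{\#\cA}{\phi(d)}\Big|\ll\frac X{L^2}.
\]
\end{lemma}

The second is Henriot's uniform version of the Nair--Tenenbaum bound \cite[Corollary 2]{H}. Take at most three multiplicative functions $0\le f_i\le\tau^2$, distinct integers $h_i$ with $|h_i|\le\sqrt X$, and an interval $J\subset I$ of length $|J|\ge X^{1/3}$. Then, uniformly in these data,
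\[
\sum_{n\in J}\prod_if_i(n+h_i)\lesssim|J|\exp\Big(\sum_i\sum_{p\le X}\frac{f_i(p)-1}p\Big).
\]
Here the primes dividing the discriminant $\Delta$ of $\prod_i(t+h_i)$ contribute a factor $\prod_{p\mid\Delta}(1+1/p)^{O(1)}\lesssim1$.

We majorize $1_\cA$ and $1_\cM$ by the indicator function of the integers all of whose prime factors divide $m_0$ or exceed $X^{1/4}$. For $|s|\le 1/2$, the multiplicative function $(r/4)^{1+s}$ equals $2^{1+s}$ at primes $p\equiv1\bmod 4$ and vanishes at primes $p\equiv3\bmod4$. Hence, for distinct nonzero $j,k$ with $|j|,|k|\le\sqrt X$,
\begin{align}
\#\{\ell\in\cA:\ell+j\in\cA\}&\lesssim X/L^2,\label{eq:pair}\\
\sum_{m\in\cM\cap J}r(m+k)^{1+s}&\lesssim|J|\,L^{2^s-2},\label{eq:moment}\\
\sum_{m\in\cM}r(m+k)\,r(m+j)&\lesssim X/L.\label{eq:triple}
\end{align}

The third is the large sieve inequality in dual form (see \cite[Theorem 7.7]{IK}). With $a/q$ running over the reduced fractions modulo $1$ with $q\le Q$,
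\begin{equation}\label{eq:LS}
\sum_{m\in I}\Big|\sum_{a/q}c_{a/q}\,e(am/q)\Big|^2\ll(X+Q^2)\sum_{a/q}|c_{a/q}|^2.
\end{equation}

\subsection{A mean square estimate}
For $y,D\ge0$ let
\[
T_y(n)=\sum_{d\mid n,\ d\le y}\chi(d),\qquad T^*_y(n)=\sum_{d\mid n,\ d\le y}\chi(n/d),\qquad r_D=4(T_D+T_D^*).
\]
Thus $r_0=0$, and in general $r-r_D$ is the part of $r$ that comes from divisors in the middle range.

\begin{lemma}\label{lem:ms}
Let $0\le D\le\sqrt X/2$ and $Q=20m_0\sqrt X$. Let $v:\Z\to\R$ be supported on $|k|\le\sqrt X$, and put $\widehat v(\theta)=\sum_kv(k)e(k\theta)$. Then
\[
\sum_{m\in I}\Big|\sum_kv(k)(r-r_D)(m+k)\Big|^2\ll X\sum_{q\le Q}\frac1{(q+D)^2}\sum_{a\bmod q}|\widehat v(a/q)|^2+X^{1/3}\Big(\sum_k|v(k)|\Big)^2.
\]
\end{lemma}

\begin{proof}
Fix $y\in[\sqrt X/2,Q/4]$ and let $U_y=T_y-T_D$ and $U^*_y=T^*_y-T^*_D$. We expand these functions by means of
\[
1_{d\mid n}=\frac1d\sum_{b\bmod d}e\Big(\frac{bn}d\Big),\qquad
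\chi(n/d)1_{d\mid n}=\frac1{2id}\sum_{b\bmod 4d}\chi(b)\,e\Big(\frac{bn}{4d}\Big).
\]
Only frequencies $a/q$ with $q\le Q$ occur. For $(a,q)=1$, the coefficients of $e(an/q)$ in $U_y(n)$ and $U_y^*(n)$ are respectively
\[
\frac{\chi(q)}q\sum_{D<qj\le y}\frac{\chi(j)}j\qquad\text{and}\qquad 1_{4\mid q}\,\frac{2\chi(a)}{iq}\sum_{4D<qj\le4y}\frac{\chi(j)}j.
\]
The sums over $j$ alternate, so both coefficients are $O(1/(q+D))$. Replacing $F(m)$ by $\sum_kv(k)F(m+k)$ multiplies the coefficient at $a/q$ by $\widehat v(a/q)$. Since $Q^2\ll X$, inequality \eqref{eq:LS} gives the bound of the lemma with $U_y$ or $U_y^*$ in place of $r-r_D$.

It remains to write $r-r_D$ as an average of these functions. Unless $y$ is a divisor of $n$, we have $r(n)/4=T_y(n)+T^*_{n/y}(n)$. Integrating against $dy/y$ over $[\sqrt X,2\sqrt X]$ gives
\[
\frac{\log2}4\,(r-r_D)(n)=\int_{\sqrt X}^{2\sqrt X}U_y(n)\frac{dy}y+\int_{n/(2\sqrt X)}^{n/\sqrt X}U^*_y(n)\frac{dy}y.
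\]
Take $n=m+k$. We may replace $n$ by $m$ in the limits of the second integral, with an error $O(\tau(n)|k|/X)=O(X^{-1/3})$. Both ranges of integration then lie in $[\sqrt X/2,Q/4]$ and do not depend on $k$. Therefore
\[
\sum_kv(k)(r-r_D)(m+k)\ll\int_{\sqrt X/2}^{Q/4}\Big(\Big|\sum_kv(k)U_y(m+k)\Big|+\Big|\sum_kv(k)U^*_y(m+k)\Big|\Big)\frac{dy}y+\frac{\sum_k|v(k)|}{X^{1/3}}.
\]
The range has measure $O(1)$ for $dy/y$. The lemma follows on squaring, applying Cauchy's inequality to the integral and summing over $m$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:first}}
Let $D=D_0$ and $G=\lfloor H/(8m_0)\rfloor$, and define
\[
S(F)=\sum_{\ell\in\cA}\ \sum_{1\le i,j\le G}F(\ell+4i+4j).
\]
Multiplication by a Gaussian integer of norm $m_0$ shows that $r(m_0\ell+4m_0h)\ge r(\ell+4h)$. Each $h\le2G$ has at most $G$ representations as $i+j$, so the sum in the proposition is at least $S(r)/G$. It therefore suffices to prove
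\begin{equation}\label{eq:goal}
S(r_D)\gtrsim G^2X/L\qquad\text{and}\qquad|S(r-r_D)|\lesssim GX/L^{1/2},
\end{equation}
since $G\gg L^{3/5}$.

\emph{The main term.} Let $1\le h\le2G$. Every $\ell\in\cA$ is coprime to $h$ and is $1$ modulo $4$, so $r_D(\ell+4h)=8T_D(\ell+4h)$. By Lemma~\ref{lem:BV},
\[
\sum_{\ell\in\cA}r_D(\ell+4h)=8\,\#\cA\sum_{\substack{d\le D\\(d,h)=1}}\frac{\chi(d)}{\phi(d)}+O\Big(\frac X{L^2}\Big).
\]
Write $1_{(d,h)=1}\,d/\phi(d)=\sum_{b\mid d}\rho(b)$. Here $\rho$ is multiplicative and supported on squarefree integers, with $\rho(p)=-1$ for $p\mid h$ and $\rho(p)=1/(p-1)$ otherwise. Since $\sum_{c\le t}\chi(c)/c=\pi/4+O(t^{-1/2})$ for all $t>0$, the sum over $d$ equals
\[
\sum_{b\ge1}\frac{\chi(b)\rho(b)}b\sum_{c\le D/b}\frac{\chi(c)}c=\frac\pi4\prod_p\Big(1+\frac{\chi(p)\rho(p)}p\Big)+O\Big(\frac{\tau(h)}{\sqrt D}\Big)\gg\frac{\phi(h)}h\gtrsim1.
\]
Summing over $i$ and $j$, with $h=i+j$, gives the first bound in \eqref{eq:goal}.

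\emph{The middle divisors.} Putting $t=\ell+4i$, we have
\[
S(r-r_D)=\sum_{t\in I}\Big(\sum_{1\le i\le G}1_\cA(t-4i)\Big)\Big(\sum_{1\le j\le G}(r-r_D)(t+4j)\Big).
\]
By \eqref{eq:pair}, the sum over $t$ of the square of the first factor is
\[
\lesssim GX/L+G^2X/L^2\ll GX/L.
\]
For the second factor we apply Lemma~\ref{lem:ms}, with $v$ the indicator function of $\{4,8,\dots,4G\}$. By orthogonality,
\[
\sum_{a\bmod q}|\widehat v(a/q)|^2=q\,\#\{1\le j,j'\le G:q\mid4(j-j')\}\le qG+4G^2.
\]
So the sum over $t$ of the square of the second factor is
\[
\ll XG\log(Q/D)+XG^2/D+X^{1/3}G^2\lesssim GX.
\]
Cauchy's inequality now gives the second bound in \eqref{eq:goal}.\qed

\section{Truncating the spectral equation}\label{sec:trunc}

Put $K=L^4$. Let $\kappa=\pi$ in the weak coupling quantization and $\kappa=0$ in the strong one.

\begin{proposition}\label{prop:trunc}
For all but $O(X/L^3)$ integers $m\in I$ we have, uniformly for $0<|\delta|\le1/2$,
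\begin{equation}\label{eq:trunc}
\Phi(m+\delta)=\sum_{|j|\le K}\frac{r(m+j)}{j-\delta}-\kappa L+O(1)\qquad\text{and}\qquad\sum_{\substack{n\ge0\\|n-m|>K}}\frac{r(n)}{(n-m)^2}\ll1.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:ms} with $D=0$, taking $v(j)=1/j$ for $K<|j|\le\sqrt X$ and $v(j)=0$ otherwise. We have $\widehat v(0)=0$ and the familiar bound $\widehat v(\theta)\ll\min(1,1/(K\|\theta\|))$, whence $\sum_{a\bmod q}|\widehat v(a/q)|^2\ll q/K$. This gives the first of the estimates
\[
\sum_{m\in I}\Big|\sum_{K<|j|\le\sqrt X}\frac{r(m+j)}j\Big|^2\ll\frac{XL}K,\qquad\sum_{m\in I}\ \sum_{K<|j|\le\sqrt X}\frac{r(m+j)}{j^2}\ll\frac XK.
\]
The second follows by summing over $m$ first. So both inner sums are $O(1)$ for all but $O(X/L^3)$ values of $m$. For these $m$ we also have $\sum_{K<|j|\le\sqrt X}r(m+j)/(j-\delta)\ll1$.

The remaining terms need only Gauss's estimate $\sum_{n\le t}r(n)=\pi t+O(\sqrt t)$. It shows that $\sum_{|n-m|\le T}r(n)\ll T$ for $T\gg\sqrt X$, which completes the proof of the second assertion in \eqref{eq:trunc}. It also shows that the terms $r(n)n/(n^2+1)$ with $|n-m|\ll\sqrt X$ contribute $O(1)$ to \eqref{eq:Phi}.

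Let $\lambda=m+\delta$. In strong coupling, the ranges $|n-\lambda|\le\sqrt\lambda$ and $|n-m|\le\sqrt X$ differ by terms with $|n-\lambda|\asymp\sqrt X$, and these contribute $O(1)$. In weak coupling, partial summation shows that the terms with $|n-m|>\sqrt X$ contribute
\[
\pi\int_{t\ge1,\ |t-m|>\sqrt X}\Big(\frac1{t-\lambda}-\frac t{t^2+1}\Big)dt+O(1)=-\pi\log\lambda+O(1)=-\pi L+O(1).\qedhere
\]
\end{proof}

\section{New eigenvalues near almost primes}\label{sec:near}

\begin{proposition}\label{prop:eig}
There are $\gtrsim X/L^{1+4\eps}$ integers $m\in\cM$ for which some $\lambda\in\Lnew$ satisfies $|\lambda-m|<1/2$ and
\begin{equation}\label{eq:mass}
\sum_{n\ge0,\ n\ne m}\frac{r(n)}{(n-\lambda)^2}\ll L^{-2\eps}\,\frac{r(m)}{(m-\lambda)^2}.
\end{equation}
\end{proposition}

We first select integers with a single dominant neighbor. From now on $H=L^{\log2-3\eps}$, which lies between $L^{3/5}$ and $L$.

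\begin{lemma}\label{lem:select}
There are $\gtrsim X/L^{1+4\eps}$ integers $m\in\cM$ such that, for some $1\le k\le H$,
\begin{enumerate}
\item[(i)] $L^{\log2-\eps}\le r(m+k)\le L^{\log2+\eps}$;
\item[(ii)] $\sum_{0<|j|\le K,\ j\ne k}r(m+j)/|j|\le L^\eps$;
\item[(iii)] the estimates \eqref{eq:trunc} hold;
\item[(iv)] $\|\sqrt m\|\ge2L^{-\eps}$.
\end{enumerate}
\end{lemma}

Condition (iv) serves only to avoid the jumps of $\Phi$ in strong coupling.

\begin{proof}
Give the pair $(m,k)$, where $m\in\cM$ and $1\le k\le H$, the weight $r(m+k)$. By Proposition~\ref{prop:first} the total weight is $\gtrsim W:=HX/L$. We show that each condition removes a weight smaller than $W$ by a power of $L$.

If a pair of positive weight fails (i), then $(r(m+k)/L^{\log2})^s\ge L^{\eps^2}$ for $s=\eps$ or $s=-\eps$. By \eqref{eq:moment} and the inequality $2^s-1-s\log2\le s^2/2$, such pairs have weight
\[
\lesssim W\max_{s=\pm\eps}L^{2^s-1-s\log2-\eps^2}\le WL^{-\eps^2/2}.
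\]
By \eqref{eq:triple} and Markov's inequality, the pairs that fail (ii) have weight $\lesssim WL^{-\eps}\log K\lesssim WL^{-\eps}$. By Proposition~\ref{prop:trunc}, those that satisfy (i) but fail (iii) have weight $\ll HL\cdot X/L^3=W/L$. The integers $m$ that fail (iv) are covered by $O(\sqrt X)$ intervals of length $\asymp L^{-\eps}\sqrt X$. By \eqref{eq:moment} with $s=0$, the corresponding pairs have weight $\lesssim WL^{-\eps}$.

The surviving pairs thus have weight $\gtrsim W$, and by (i) their number is $\gtrsim W/L^{\log2+\eps}=X/L^{1+4\eps}$. Since (i) gives $r(m+k)/k\ge L^{2\eps}$, condition (ii) shows that no $m$ survives with two values of $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:eig}]
Take $m$ and $k$ as in the lemma and put $V=r(m+k)/k$, so that $L^{2\eps}\le V=o(L)$. By (ii) and (iii), for $0<|\delta|\le L^{-\eps}$ we have
\[
\Phi(m+\delta)=-\frac{r(m)}\delta+\frac{r(m+k)}{k-\delta}-\kappa L+O(L^\eps)=-\frac{r(m)}\delta+(1+o(1))Y,
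\]
where $Y=V$ in strong coupling and $Y=-\pi L$ in weak coupling. For these $\delta$ and $\lambda=m+\delta$, condition (iv) shows that $\lambda\pm\sqrt\lambda$ is not an integer, so $\Phi$ is continuous there.

Recall that $r(m)\asymp1$ and $|Y|\ge V\ge L^{2\eps}$. The two points $\delta=r(m)/(2Y)$ and $\delta=2r(m)/Y$ therefore lie in the range above, on the same side of $0$. At these points $\Phi(m+\delta)$ equals $(-1+o(1))Y$ and $(1/2+o(1))Y$. Hence $\Phi$ has a zero $\lambda$ with $|\lambda-m|\asymp1/|Y|$, and
\[
\frac{r(m)}{(m-\lambda)^2}\gg V^2.
\]
On the other hand, $|n-\lambda|\ge|n-m|/2$ for $n\neq m$. So by (ii) and (iii), the left side of \eqref{eq:mass} is $\ll V+L^\eps\ll V$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Momentum observables}
Following \cite{KU,KLR}, the operator $\Op(f)$ multiplies the Fourier coefficient at $\xi\ne0$ by $f(\xi/|\xi|)$. It multiplies the coefficient at $0$ by the mean of $f$, which we denote by $\mu_0(f)$. Consequently
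\begin{equation}\label{eq:matrix}
\langle\Op(f)g_\lambda,g_\lambda\rangle=\sum_{n}\frac{r(n)}{(n-\lambda)^2}\,\mu_n(f)\bigg/\sum_{n}\frac{r(n)}{(n-\lambda)^2},
\end{equation}
where $n\ge0$ runs over the sums of two squares.

Let $m=m_0p_1p_2\in\cM$, and write $p_j=a_j^2+b_j^2$ with $a_j,b_j>0$ and $\arctan(b_j/a_j)<\eps$. Every Gaussian integer of norm $m$ is uniquely of the form $\gamma(a_1\pm ib_1)(a_2\pm ib_2)$ with $|\gamma|^2=m_0$. Its argument is within $2\eps$ of that of $\gamma$, so
\begin{equation}\label{eq:angle}
|\mu_m(f)-\mu_{m_0}(f)|\le2\eps\|f'\|_\infty.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Distinct integers $m$ in Proposition~\ref{prop:eig} give distinct eigenvalues. Combining that proposition with \eqref{eq:matrix} and \eqref{eq:angle}, we obtain the following. For $X\ge X_0(\eps)$ there is a set $\mathcal E(X,\eps)\subset\Lnew\cap[X/2,5m_0X]$, with at least $X/(\log X)^{1+5\eps}$ elements, on which
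\[
|\langle\Op(f)g_\lambda,g_\lambda\rangle-\mu_{m_0}(f)|\le2\eps\big(\|f\|_\infty+\|f'\|_\infty\big)\qquad\text{for all }f\in C^\infty(S^1).
\]
Choose $\eps_\nu\to0$ so slowly that $2^\nu\ge X_0(\eps_\nu)$ for all large $\nu$, and let $\mathcal E_{m_0}$ be the union of the sets $\mathcal E(2^\nu,\eps_\nu)$ over these $\nu$. Each of the sets is finite, so the required convergence holds along $\mathcal E_{m_0}$. Taking the largest $\nu$ with $5m_02^\nu\le X$, we see that $\mathcal E_{m_0}$ has at least $X/(\log X)^{1+o(1)}$ elements up to $X$. Together with \eqref{eq:Landau}, this proves the theorem.\qed

\appendix
\section{Gaussian primes in sectors and progressions}

We deduce Lemma~\ref{lem:BV} from two classical theorems.

The first is Mitsui's theorem for $\mathbb Q(i)$ (\cite{Mit}; see also \cite[\S1.2]{Kai}). Fix $A>0$ and $0<\theta\le\pi/4$. For $q\le(\log x)^A$, each invertible residue class of $\Z[i]$ modulo $q$ contains
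\[
\frac{2\theta}\pi\,\frac{\operatorname{li}(x)}{\#(\Z[i]/q)^\times}+O\big(xe^{-c\sqrt{\log x}}\big)
\]
Gaussian primes with norm at most $x$ and argument in $(0,\theta)$, where $c=c(A)>0$. Sum over the classes of norm $a$ modulo $q$, and compare $\theta=\eps$ with $\theta=\pi/4$. For $(a,q)=1$ this gives
\begin{equation}\label{eq:SW}
\sum_{\substack{p\le x,\ p\in\cP\\ p\equiv a\bmod q}}1=\frac{4\eps}\pi\sum_{\substack{p\le x,\ p\equiv1\bmod4\\ p\equiv a\bmod q}}1+O_A\Big(\frac x{(\log x)^A}\Big),
\end{equation}
which also holds, trivially, for $q>(\log x)^A$.

The second is the Bombieri--Vinogradov theorem for convolutions (\cite{Mot}; \cite[Theorem 17.4]{IK}). Write
\[
E(F;q,a)=\sum_{n\equiv a\bmod q}F(n)-\frac1{\phi(q)}\sum_{(n,q)=1}F(n).
\]
Let $X^{1/4}\le N\le X^{1/3}$, and let $\alpha$ and $\beta$ be bounded sequences supported on $(X/N,2X/N]$ and $(N,2N]$. Suppose that $E(\beta;q,a)\ll_AN/L^A$ for every $A$, uniformly for $(a,q)=1$. Then, for every $A$,
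\begin{equation}\label{eq:conv}
\sum_{q\le4D_0}\max_{(a,q)=1}|E(\alpha*\beta;q,a)|\ll_AX/L^A.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:BV}]
Let $\cA_N$ be the part of $\cA$ given by \eqref{eq:box}. These sets are disjoint, there are $\asymp L$ of them, and $\#\cA_N\asymp X/L^2$ by \eqref{eq:SW}. So $\#\cA\asymp X/L$.

Let $\alpha$ be the indicator function of $\cP\cap(X/N,2X/N]$. On $(N,2N]$, let $\beta$ equal $1$ on $\cP$, equal $4\eps/\pi$ on the primes that are $3$ modulo $4$, and vanish elsewhere. These extra primes make $\beta$ well distributed to even moduli too. Indeed, by \eqref{eq:SW} and the Siegel--Walfisz theorem, $\beta$ satisfies the hypothesis of \eqref{eq:conv}.

Let $d\le D_0$ be odd and $(a,d)=1$, and choose $b$ with $b\equiv a\bmod d$ and $b\equiv1\bmod4$. The extra primes do not contribute to the class $b$, so
\[
\sum_{n\equiv b\bmod4d}(\alpha*\beta)(n)=\#\{\ell\in\cA_N:\ell\equiv a\bmod d\}.
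\]
Since $d$ has at most one prime factor exceeding $X^{1/4}$, we also have
\[
\sum_{(n,4d)=1}(\alpha*\beta)(n)=\sum_n(\alpha*\beta)(n)+O(X^{3/4})=2\,\#\cA_N+O(X/L^4).
\]
Now $\phi(4d)=2\phi(d)$. The lemma follows on applying \eqref{eq:conv} with $q=4d$ and $A=3$, and summing over $N$.
\end{proof}

\end{document}
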